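\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\HH}{\mathbb{H}^{n+1}}

\title[Fractional Yamabe constants of Poincar\'e-Einstein manifolds]{Monotonicity of fractional Yamabe constants for Poincar\'e-Einstein manifolds and a sharp isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X^{n+1},g_+)$ be a Poincar\'e-Einstein manifold with conformal infinity $(M,[\hat g])$, and let $\Theta_\gamma=(Y_{2\gamma}(M)/Y_{2\gamma}(S^n))^{n/2\gamma}$ be its normalized fractional Yamabe constants. The inequality of Chen-Lai-Wang for the second Escobar-Yamabe constant reads $\Theta_{1/2}\geq\Theta_1$. We first prove that $\Theta_\alpha\geq\Theta_\beta$ for all $0<\alpha<\beta\leq1$, strictly unless $\Theta_\beta=0$ or $X$ is the hyperbolic space. Examples show that monotonicity fails on $[1,2]$. We then prove a L\'evy-Gromov type isoperimetric inequality on $X$, whose best constant is exactly $\Theta_1$. As an application, we obtain sharp lower bounds for all the mixed Escobar-Yamabe constants.
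\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the interior of a compact connected manifold $\overline X$ of dimension $n+1\geq3$, with connected boundary $M$. A metric $g_+$ on $X$ is \emph{Poincar\'e-Einstein} if
$$\mathrm{Ric}_{g_+}=-ng_+$$
and $\bar g=\rho^2g_+$ extends to a metric on $\overline X$ for a boundary defining function $\rho$. The class of $\hat g=\bar g|_{TM}$ is the \emph{conformal infinity}. We assume throughout that $\hat g$ is smooth and that $\bar g$ has the regularity provided in that case by \cite{CDLS}: it is smooth up to $M$, apart from logarithmic terms beginning at $\rho^n\log\rho$ when $n\geq4$ is even. We write $\omega_n$ for the volume of the unit sphere $S^n$.

Denote by $Y(M,[\hat g])$ the Yamabe constant of the conformal infinity, which is $4\pi\chi(M)$ if $n=2$. For $\mu,\nu\geq0$, not both zero, the compactification has the mixed Escobar-Yamabe constant
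\begin{equation}\label{def.mixed}
Y_{\mu,\nu}(\overline X)=\inf_{\bar h\in[\bar g]}
\frac{\int_XR_{\bar h}\,\ud V_{\bar h}+2\int_MH_{\bar h}\,\ud S_{\bar h}}
{\mu\,\Vol(X,\bar h)^{\frac{n-1}{n+1}}+\nu\,\Vol(M,\bar h)^{\frac{n-1}{n}}},
\end{equation}
where $R$ is the scalar curvature and $H$ the mean curvature; see \cite{ChS}. The constants of the first and second type, studied by Escobar \cite{Es1,Es2}, are $Y_{1,0}(\overline X)$ and $Q(\overline X)=Y_{0,1}(\overline X)$.

Building on work of Gursky-Han \cite{GH}, Chen-Lai-Wang \cite{CLW} proved the next theorem for $C^{3,\alpha}$ compactifications, under hypotheses which ensure that $Q(\overline X)$ is attained. Wang-Wang \cite{WW} removed these hypotheses.

\begin{theorem}[Chen-Lai-Wang, Wang-Wang]\label{thm.CLW}
If $Y(M,[\hat g])\geq0$, then
$$Y(M,[\hat g])\leq\frac{n-1}{4n}\,Q(\overline X)^2,$$
with equality only for the hyperbolic space $\HH$.
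\end{theorem}

The two constants in Theorem \ref{thm.CLW} belong to a one-parameter family. For $0<\gamma<\frac n2$ put
$$a_\gamma=\frac n2-\gamma,\qquad \lambda_\gamma=\frac{n^2}{4}-\gamma^2,\qquad
d_\gamma=2^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(-\gamma)},\qquad
\sigma_\gamma=\frac{\Gamma(\frac n2+\gamma)}{\Gamma(\frac n2-\gamma)}.$$
Let $x$ be the geodesic defining function of $\hat g$. Suppose that $\gamma\notin\mathbb N$ and that
\begin{equation}\label{eq.spec}
\inf\mathrm{Spec}(-\Delta_{g_+})>\lambda_\gamma .
\end{equation}
For $f\in C^\infty(M)$ there is then a unique solution of $\Delta_{g_+}u+\lambda_\gamma u=0$ of the form
$$u=x^{\frac n2-\gamma}(f+\cdots)+x^{\frac n2+\gamma}\big(d_\gamma^{-1}P_{2\gamma}f+\cdots\big).$$
This defines the fractional GJMS operator $P_{2\gamma}$ of Graham-Zworski \cite{GZ}. For $\gamma\in\mathbb N$, $P_{2\gamma}$ is the usual GJMS operator. We normalize the fractional $Q$-curvature as
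$$q_\gamma=\sigma_\gamma^{-1}P_{2\gamma}1,$$
so that $q_\gamma\equiv1$ on the unit sphere. In particular $q_1=R_{\hat g}/(n(n-1))$, and we take this as the definition of $q_1$ when $n=2$. The fractional Yamabe constant is
$$Y_{2\gamma}(M)=\inf_{f>0}\ \|f\|_{L^{2n/(n-2\gamma)}}^{-2}\int_MfP_{2\gamma}f\,\ud S_{\hat g}.$$
We work with the number $\Theta_\gamma\geq0$ defined by
\begin{equation}\label{def.theta}
(\Theta_\gamma\,\omega_n)^{\frac{2\gamma}{n}}=\max\Big\{0,\ \inf_{\hat h\in[\hat g]}\Vol(M,\hat h)^{\frac{2\gamma}{n}-1}\int_Mq_\gamma^{\hat h}\,\ud S_{\hat h}\Big\}.
\end{equation}
Thus $\Theta_\gamma=(Y_{2\gamma}(M)/Y_{2\gamma}(S^n))^{n/2\gamma}$ whenever $Y_{2\gamma}(M)\geq0$. If $\gamma\notin\mathbb N$ and \eqref{eq.spec} fails, we set $\Theta_\gamma=0$. By Lee \cite{Le}, \eqref{eq.spec} always holds if $Y(M,[\hat g])\geq0$.

Since $Q(\overline X)=\frac{4n}{n-1}Y_1(M)$ (see Section \ref{sec.cor}), Theorem \ref{thm.CLW} says that $\Theta_{1/2}\geq\Theta_1$. Recently Zhou \cite{Zh} raised the question of the monotonicity of $\Theta_\gamma$, and obtained the following evidence for $n\geq3$.

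\begin{theorem}[Zhou]\label{thm.Zhou}
\leavevmode
\begin{itemize}
\item[(a)] If $\Theta_{1/2}>0$ and $Y_1(M)$ is attained, then $\Theta_{1/2}\geq\Theta_\gamma$ for $\frac12<\gamma<1$.
\item[(b)] If $\Theta_1>0$, then $\Theta_1\geq\Theta_\gamma$ for $1<\gamma<\min\{2,\frac n2\}$.
\end{itemize}
In both cases equality holds only for $\HH$.
\end{theorem}

For the constant of the first type, Wu \cite{Wu} recently proved a conjecture of S.-Y. A. Chang.

\begin{theorem}[Wu]\label{thm.Wu}
If $\Theta_1>0$, then $Y_{1,0}(\overline X)\geq\Theta_1^{2/(n+1)}\,Y_{1,0}(S^{n+1}_+)$, with equality only for $\HH$.
\end{theorem}

Our main result is that $\Theta_\gamma$ is monotone on the whole of $(0,1]$. No minimizer is assumed to exist, and no sign is imposed on $Y(M,[\hat g])$.

\begin{theorem}\label{thm.main}
Let $(X^{n+1},g_+)$, $n\geq2$, be a Poincar\'e-Einstein manifold. Then
$$\Theta_\alpha\geq\Theta_\beta\qquad\text{for all }\ 0<\alpha<\beta\leq1 .$$
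If $\Theta_\beta>0$, equality holds exactly when $(X,g_+)$ is isometric to $\HH$.
\end{theorem}

It comes from a pointwise comparison. For $\beta=1$, part (a) below is a sharp quantitative form of the positivity of fractional $Q$-curvature proved by Guillarmou-Qing \cite{GuQ}. For $\alpha=\frac12$, part (b) is in \cite{Zh}.

\begin{theorem}\label{thm.point}
Let $(X^{n+1},g_+)$, $n\geq2$, be a Poincar\'e-Einstein manifold, fix $\hat g$, and let $0<\alpha<\beta\leq1$.
\begin{itemize}
\item[(a)] Suppose that $q_\beta\geq1$ on $M$, where \eqref{eq.spec} is assumed for $\gamma=\beta$ if $\beta<1$. Then \eqref{eq.spec} holds for all $\gamma>0$, and $q_\alpha\geq1$ on $M$. If $q_\alpha\equiv1$, then $X$ is isometric to $\HH$.
\item[(b)] Suppose that \eqref{eq.spec} holds for $\gamma=\alpha$ and that $q_\alpha\equiv1$. Then $q_\beta\leq1$ on $M$. If $q_\beta\equiv1$, then $X$ is isometric to $\HH$.
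\end{itemize}
\end{theorem}

Theorems \ref{thm.main} and \ref{thm.Zhou}(b) together give $\Theta_\alpha\geq\Theta_\beta$ whenever $\Theta_1>0$, $\alpha\leq1$ and $\alpha<\beta<\min\{2,\frac n2\}$. It is natural to expect monotonicity on all of $(0,\frac n2)$, but this is false.

\begin{theorem}\label{thm.ex}
Let $n\geq5$ be odd and let $p>\frac{n+1}{2}$ be an integer. The round lens space $S^n/\mathbb Z_p$ is the conformal infinity of a Poincar\'e-Einstein manifold for which
$$\Theta_\gamma<\Theta_1=\Theta_2=\frac1p\qquad\text{for all }\ 1<\gamma<2 .$$
\end{theorem}

The metrics in Theorem \ref{thm.ex} are due to Page-Pope \cite{PP}. We do not determine whether monotonicity persists on some interval $(0,\gamma_*]$ with $1<\gamma_*<2$.

Letting $\alpha\uparrow1$ in Theorem \ref{thm.main} leads to our second result. For $\theta>0$ define $I_\theta:[0,\infty)\to[0,\infty)$ by
$$I_\theta\Big(\theta\,\omega_n\int_0^r\sinh^nt\,\ud t\Big)=\theta\,\omega_n\sinh^nr .$$
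Thus $I_1$ is the isoperimetric profile of $\HH$, and $I_\theta(V)=\theta I_1(V/\theta)$.

\begin{theorem}\label{thm.iso}
Let $(X^{n+1},g_+)$, $n\geq3$, be a Poincar\'e-Einstein manifold with $Y(M,[\hat g])>0$. Then every bounded smooth domain $\Omega\subset X$ satisfies
\begin{equation}\label{eq.iso}
|\pa\Omega|\geq I_{\Theta_1}(|\Omega|),\qquad\text{where }\ \Theta_1=\Big(\frac{Y(M,[\hat g])}{Y(S^n)}\Big)^{\frac n2}.
\end{equation}
For each such $X$, the inequality becomes false if $\Theta_1$ is replaced by a larger number. If equality holds for some nonempty $\Omega$, then $X$ is isometric to $\HH$.
\end{theorem}

So the Yamabe constant at infinity is an isoperimetric constant of the interior. It plays the role that the asymptotic volume ratio plays in Brendle's inequality \cite{Br} for nonnegative Ricci curvature. Since $I_\theta(V)>nV$ for $V>0$, \eqref{eq.iso} refines the Cheeger bound $|\pa\Omega|\geq n|\Omega|$; see \cite{HMR}. By symmetrization we obtain the following.

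\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm.iso}, let $\overline B$ be the closed unit ball of $\mathbb R^{n+1}$. For all $\mu,\nu\geq0$, not both zero,
$$Y_{\mu,\nu}(\overline X)\geq Y_{\mu',\nu'}(\overline B),\qquad\text{where }\ \mu'=\Theta_1^{-\frac{2}{n+1}}\mu,\quad \nu'=\Theta_1^{-\frac1n}\nu .$$
Equality holds exactly when $X$ is isometric to $\HH$.
\end{corollary}

The endpoint cases $\mu=0$ and $\nu=0$ are the inequalities of Theorems \ref{thm.CLW} and \ref{thm.Wu}.

We use several ideas from earlier work. The transplantation of radial hyperbolic eigenfunctions, to produce sub- and supersolutions, is taken from Zhou \cite{Zh}. There it rests on explicit identities for the scalar flat compactification and for Lee's eigenfunction. The new ingredient here is a sharp gradient estimate for every $\gamma\in(0,1)$, Proposition \ref{prop.grad}. It is a comparison with a one-dimensional model, in the spirit of Kr\"oger \cite{Kr} and Bakry-Qian \cite{BQ}. Wang-Zhou \cite{WZ} tested $Y_{2\gamma}$ with functions of the distance to a point, to obtain fractional versions of the volume bounds of \cite{DJ,LQS}. We extend this to the distance to a set, and combine it with Gromov's proof of the L\'evy-Gromov inequality \cite{Gr}.

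Section \ref{sec.pre} collects the asymptotics and the properties of the hyperbolic model that we need. Theorem \ref{thm.point} is proved in Section \ref{sec.point} and Theorem \ref{thm.main} in Section \ref{sec.main}. Sections \ref{sec.ex}, \ref{sec.iso} and \ref{sec.cor} contain the proofs of Theorem \ref{thm.ex}, Theorem \ref{thm.iso} and Corollary \ref{cor}.

\section{Scattering Solutions and Asymptotics}\label{sec.pre}

Unless otherwise indicated, operators, norms and integrals refer to $g_+$ on $X$ and to $\hat g$ on $M$. We drop the subscript $\gamma$ when only one value is involved.

Near $M$ the metric has the form
\begin{equation}\label{eq.normal}
g_+=x^{-2}(\ud x^2+g_x),\qquad g_x=\hat g+x^2g_{(2)}+o(x^2),\qquad \mathrm{tr}_{\hat g}\,g_{(2)}=-\tfrac n2q_1 .
\end{equation}
We extend $x$ to a smooth positive function on $X$. Assume \eqref{eq.spec}, and let $u=u_\gamma$ be the solution of $\Delta u+\lambda u=0$ with $f=1$. Its negative part has compact support, so \eqref{eq.spec} and the strong maximum principle give $u>0$.

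For $0<\gamma<1$ put
$$\kappa_\gamma=-\frac{\sigma_\gamma}{d_\gamma}=\frac{\sigma_\gamma\,\Gamma(1-\gamma)}{2^{2\gamma}\,\Gamma(1+\gamma)}>0 .$$
Note that $\kappa_\gamma\to\infty$ as $\gamma\uparrow1$ if $n\geq3$. We use three known facts, valid for $0<\gamma<1$ under \eqref{eq.spec}.

\begin{itemize}
\item[(S1)] (\cite{GZ,CC}) There is an expansion
\begin{equation}\label{eq.u}
u=x^{a}\Big(1-\kappa\,q_\gamma\,x^{2\gamma}+\frac{na}{8(1-\gamma)}\,q_1x^2+o(x^2)\Big),
\end{equation}
which may be differentiated by $x\pa_x$ and along $M$.

\item[(S2)] (\cite{CC,GoQ}) The space $W=W^{1,2}(\overline X,x^{1-2\gamma}\ud V_{\bar g})$ has a bounded trace map onto $H^\gamma(M)\subset L^{n/a}(M)$, and
$$\frac1\sigma\int_MfP_{2\gamma}f=\min_{U\in W,\ U|_M=f}\ \frac{1}{2\gamma\kappa}\int_Xu^2|\nabla U|^2+\int_Mq_\gamma f^2 .$$
In particular, $q_\gamma>0$ implies $\Theta_\gamma>0$.

\item[(S3)] (Gonz\'alez-Qing \cite{GoQ}, see also \cite{CC}) If $0<\Theta_\gamma<1$, the infimum in \eqref{def.theta} is attained by a smooth metric with constant $q_\gamma$. After scaling, this metric has $q_\gamma\equiv1$ and volume $\Theta_\gamma\omega_n$.
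\end{itemize}

Set $w=-\log u$ and $s=|\nabla w|^2$. The equation for $u$ and \eqref{eq.u} give
\begin{equation}\label{eq.w}
\Delta w=s+\lambda,\qquad s=a^2-4a\gamma\kappa\,q_\gamma\,x^{2\gamma}+o(x^{2\gamma}).
\end{equation}
We will often use that $\lambda=a(n-a)$.

\begin{lemma}\label{lem.comp}
Let $\gamma\in(0,\frac n2)\setminus\mathbb N$ satisfy \eqref{eq.spec}. Suppose that $y\in C^2(X)$ satisfies $(\Delta+\lambda)y\leq0$ and $y=x^{n-a}(\psi+o(1))$, with $\psi\in C(M)$. Then $\psi\geq0$. If $\psi\equiv0$, then $(\Delta+\lambda)y\equiv0$.
\end{lemma}

\begin{proof}
The function $U=y/u=x^{2\gamma}(\psi+o(1))$ tends to zero at $M$, and
$$\mathrm{div}(u^2\nabla U)=u(\Delta+\lambda)y\leq0.$$
By the maximum principle $U\geq0$, so $\psi\geq0$.

Suppose that $\psi\equiv0$. Let $\zeta_\epsilon=\zeta(x/\epsilon)\geq0$ be a cutoff which vanishes for $x\leq\epsilon$ and equals $1$ for $x\geq2\epsilon$. Then
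$$\int_X\zeta_\epsilon\,u(\Delta+\lambda)y=\int_XU\,\mathrm{div}(u^2\nabla\zeta_\epsilon)=o(\epsilon^{2\gamma+2a-n})=o(1).$$
Since the integrand on the left has one sign, it vanishes.
\end{proof}

On $\HH$, with $\hat g$ the unit round metric, we have $x=2e^{-r}$, where $r$ is the distance to the origin. For $0<\gamma<\frac n2$ the solution $u_\gamma$ is the spherical function
\begin{equation}\label{eq.phi}
\phi_\gamma(r)=\Phi_\gamma(\cosh r)=\frac{\Phi_\gamma(1)}{\omega_n}\int_{S^n}(\cosh r-\xi_1\sinh r)^{-a}\,\ud\xi .
\end{equation}
The function $\Phi=\Phi_\gamma$ is smooth and positive on $[1,\infty)$, and
\begin{equation}\label{eq.ode}
(z^2-1)\Phi''+(n+1)z\Phi'+\lambda\Phi=0,\qquad \lim_{z\to\infty}z^a\Phi(z)=1 .
\end{equation}
For $\gamma<1$, $\phi(\log\frac2x)$ has the expansion \eqref{eq.u} with $q_\gamma=q_1=1$. In particular,
\begin{equation}\label{eq.Phiasym}
\Phi(z)=z^{-a}\big(1-\kappa z^{-2\gamma}+O(z^{-2})\big).
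\end{equation}

\begin{lemma}\label{lem.model}
Let $0<\gamma<\frac n2$.
\begin{itemize}
\item[(a)] We have $\Phi'<0$, $\phi\leq1$ and $|\phi'|\leq a$. The function $S(z)=(z^2-1)(\Phi'/\Phi)^2$ is an increasing diffeomorphism from $[1,\infty)$ onto $[0,a^2)$.
\item[(b)] The function $\ell_\gamma=-\Phi_\gamma''/\Phi_\gamma'$ is positive on $[1,\infty)$, and $\ell_\alpha>\ell_\beta$ if $\alpha<\beta$. If $\lambda_\gamma>2$, then $\ell_\gamma(z)>1/z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $(\phi'\sinh^nr)'=-\lambda\phi\sinh^nr$ and $\Phi'(1)=-\lambda\Phi(1)/(n+1)$. Hence $\Phi'<0$. Jensen's inequality in \eqref{eq.phi} gives $z^a\Phi(z)\geq\Phi(1)$, so $\phi\leq\Phi(1)\leq1$.

The function $\tau=-\phi'/\phi$ tends to $a$ at infinity and satisfies
$$\tau'=\tau^2-n\tau\coth r+\lambda,\qquad\tau(0)=0,\qquad\tau'(0)=\tfrac{\lambda}{n+1}>0.$$
At a first zero of $\tau'$ we would have $\tau''=n\tau/\sinh^2r>0$, which is impossible. So $\tau'>0$. The remaining claims follow, because $S(\cosh r)=\tau(r)^2$ and $S'(1)>0$.

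(b) Differentiating \eqref{eq.ode} gives
$$(z^2-1)\ell'=(z^2-1)\ell^2-(n+3)z\ell+\lambda+n+1,\qquad\ell(1)=\frac{\lambda+n+1}{n+3}.$$
Under the respective hypotheses, the functions $\ell_\gamma$, $\ell_\alpha-\ell_\beta$ and $\ell_\gamma-1/z$ are positive at $z=1$. At a first zero, their derivatives multiplied by $z^2-1$ would equal $\lambda_\gamma+n+1$, $\lambda_\alpha-\lambda_\beta$ and $\lambda_\gamma-2/z^2$ respectively. These numbers are positive, so there is no first zero.
\end{proof}

\section{Proof of Theorem \ref{thm.point}}\label{sec.point}

The main step is the following gradient estimate, which is an equality in the model.

\begin{proposition}\label{prop.grad}
Let $0<\gamma<1$ satisfy \eqref{eq.spec}, and suppose that $q_\gamma\geq1$. Then $u_\gamma=\Phi_\gamma(z)$ for a smooth function $z:X\to[1,\infty)$ with
$$|\nabla z|^2\leq z^2-1 .$$
\end{proposition}

\begin{proof}
We divide the proof into three steps.

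\smallskip
\noindent(a) \emph{A Bochner identity.} Let $G$ be a smooth function on an interval, with $G'\neq0$. Define functions of $s$ by
$$b=\frac{1}{2G'},\qquad e=\frac{s+\lambda-b}{n},\qquad D=b^2+ne^2+b(s-\lambda)-ns-2sbb' .$$
On the set where $s>0$ and $G(s)$ is defined, put
$$\Psi=G(s)-w,\qquad T=\nabla^2w-e\,g_+-\frac{b-e}{s}\,\ud w\otimes\ud w .$$
We claim that
\begin{equation}\label{eq.bochner}
b\,\big(\Delta\Psi+\langle Z,\nabla\Psi\rangle\big)=|T|^2+D,\qquad
Z=2b'\nabla\Psi+\Big(4b'-2-2\,\frac{b-e}{s}\Big)\nabla w .
\end{equation}

The definition of $\Psi$ gives
\begin{equation}\label{eq.grads}
\nabla_{\nabla w}\nabla w=\tfrac12\nabla s=b\,(\nabla w+\nabla\Psi).
\end{equation}
Taking the divergence and using \eqref{eq.w},
$$\tfrac12\Delta s=b(s+\lambda)+b\,\Delta\Psi+2bb'\,|\nabla w+\nabla\Psi|^2 .$$
On the other hand, Bochner's formula gives
\begin{equation}\label{eq.bochner0}
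\tfrac12\Delta s=|\nabla^2w|^2+\langle\nabla w,\nabla s\rangle-ns,
\end{equation}
and $\langle\nabla w,\nabla s\rangle=2bs+2b\langle\nabla w,\nabla\Psi\rangle$. The tensor $T$ is trace free, and $T(\nabla w,\nabla w)=b\langle\nabla w,\nabla\Psi\rangle$ by \eqref{eq.grads}. Hence
$$|\nabla^2w|^2=|T|^2+b^2+ne^2+2b\,\frac{b-e}{s}\langle\nabla w,\nabla\Psi\rangle .$$
Equating the two expressions for $\frac12\Delta s$ yields \eqref{eq.bochner}.

\smallskip
\noindent(b) \emph{We have $s<a^2$ on $X$.} By \eqref{eq.w} there is a compact domain $K$ such that $s<a^2$ outside the interior of $K$. Choose $\tau_-\in(0,a)$ with $s<\tau_-^2$ on $\pa K$, and set $\tau_+=\lambda/\tau_-$. Then
$$\tau_+>n-a,\qquad \tau_-+\tau_+>n .$$
It suffices to show that the open set $O=K\cap\{s>\tau_-^2\}$ is empty.

Suppose not. Then $s$ attains its maximum over $K$ at a point of $O$. There the nonzero vector $\nabla w$ lies in the kernel of $\nabla^2w$, so \eqref{eq.bochner0} gives $0\geq(s+\lambda)^2/n-ns$. This forces $\sqrt s\leq n-a$. Hence $\tau_-<\sqrt s\leq n-a<\tau_+$ on $O$.

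Choose $G$ on $(\tau_-^2,\tau_+^2)$ so that
$$b=(\sqrt s-\tau_-)(\sqrt s-\tau_+)<0 .$$
Then $2sb'=b+s-\lambda$ and $ne=(\tau_-+\tau_+)\sqrt s$. Therefore
$$D=ne^2-ns=\frac{(\tau_-+\tau_+)^2-n^2}{n}\,s>0 .$$
Since $G(s)\to+\infty$ as $s\downarrow\tau_-^2$, the function $\Psi$ attains a minimum in $O$. At that point the left side of \eqref{eq.bochner} is nonpositive and the right side is positive. This is a contradiction.

\smallskip
\noindent(c) \emph{Comparison with the model.} By Lemma \ref{lem.model}(a), the relation
$$G(S(z))=-\log\Phi(z)$$
defines a smooth function $G$ on $[0,a^2)$ with $G'>0$. By (b), $\Psi=G(s)-w$ is smooth on all of $X$.

On $\HH$ we have $\Psi\equiv0$. There $\nabla^2w$ has radial eigenvalue $b$ by \eqref{eq.grads}, and its other $n$ eigenvalues are equal, so $T=0$. Thus \eqref{eq.bochner}, applied on $\HH$, shows that $D\equiv0$ on $(0,a^2)$. Moreover $b(0)=e(0)$, since $\nabla^2w$ is a multiple of the metric at the origin. So $(b-e)/s$ is smooth on $[0,a^2)$.

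We return to $X$. The field $Z$ is now smooth on $X$, and
$$\Delta\Psi+\langle Z,\nabla\Psi\rangle\geq0$$
on $\{s>0\}$. This set is dense because $\Delta w>0$, so the inequality holds everywhere. Applying \eqref{eq.w} on $\HH$ gives
$$G(s)=-\frac{a}{2\gamma}\log\frac{a^2-s}{4a\gamma\kappa}+o(1)\qquad\text{as }s\uparrow a^2 .$$
Applying \eqref{eq.w} on $X$, together with $w=-a\log x+o(1)$, we find that $\Psi$ extends continuously to $\overline X$ with
$$\Psi|_M=-\frac{a}{2\gamma}\log q_\gamma\leq0 .$$
The maximum principle now gives $G(s)\leq w$ on $X$.

In particular $w\geq G(0)$, that is, $u\leq\Phi(1)$. So $z=\Phi^{-1}(u)$ is well defined and smooth. Finally $G(s)\leq w=G(S(z))$ means that $s\leq S(z)$, which is the inequality $|\nabla z|^2\leq z^2-1$.
\end{proof}

For a smooth function $z\geq1$ write $N=z^2-1-|\nabla z|^2$. By \eqref{eq.ode}, for every $\delta\in(0,1)$,
\begin{equation}\label{eq.chain}
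(\Delta+\lambda_\delta)\Phi_\delta(z)=\Phi_\delta'(z)\big(\Delta z-(n+1)z+\ell_\delta(z)N\big).
\end{equation}
Taking $\delta=\gamma$ and using \eqref{eq.u} and \eqref{eq.Phiasym}, we see that the function of Proposition \ref{prop.grad} satisfies
\begin{equation}\label{eq.z}
N\geq0,\qquad\Delta z=(n+1)z-\ell(z)N,\qquad z=x^{-1}\big(1+O(x^{2\gamma})\big),
\end{equation}
with $\ell=\ell_\gamma$.

For $\gamma=1$ we use instead Lee's eigenfunction \cite{Le}. This is the positive solution of $\Delta z=(n+1)z$ with $z=x^{-1}+\frac14q_1x+o(x)$. It satisfies $N|_M=q_1$, and by Bochner's formula
\begin{equation}\label{eq.Lee}
\Delta N=-2\,|\nabla^2z-zg_+|^2 .
\end{equation}
Hence, if $q_1\geq1$, then $z\geq1$ and \eqref{eq.z} holds with $\gamma=1$ and $\ell=0$. (Here $N|_M$ denotes the boundary value of $z^2-|\nabla z|^2$; the function $N$ itself tends to $q_1-1\geq0$.)

In both cases \eqref{eq.chain} becomes
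\begin{equation}\label{eq.key}
(\Delta+\lambda_\delta)\Phi_\delta(z)=|\Phi_\delta'(z)|\,\big(\ell(z)-\ell_\delta(z)\big)N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.point}]
(a) Take the function $z$ associated with $\gamma=\beta$. By \eqref{eq.key} and Lemma \ref{lem.model}(b), $\Phi_\delta(z)$ is a positive supersolution of $\Delta+\lambda_\delta$ for every $\delta\in(0,\beta)$. Hence $\inf\mathrm{Spec}(-\Delta)\geq\lambda_\delta$ for all such $\delta$. Letting $\delta\to0$ shows that \eqref{eq.spec} holds for all $\gamma>0$.

By \eqref{eq.u}, \eqref{eq.Phiasym} and \eqref{eq.z},
$$\Phi_\alpha(z)-u_\alpha=x^{n-a_\alpha}\big(\kappa_\alpha(q_\alpha-1)+o(1)\big).$$
Lemma \ref{lem.comp} gives $q_\alpha\geq1$.

If $q_\alpha\equiv1$, the same lemma and \eqref{eq.key} give $N\equiv0$. Then $\Delta z=(n+1)z$, so \eqref{eq.Lee} applies and $\nabla^2z=zg_+$. The positive proper function $z$ has a minimum point. By Tashiro's theorem \cite{Ta}, a complete manifold carrying such a function is isometric to $\HH$.

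(b) Take the function $z$ associated with $\gamma=\alpha$, and write $z=\cosh r$ near $M$. Then $|\nabla r|\leq1$. Since $q_\alpha\equiv1$, comparing \eqref{eq.u} on $X$ and on $\HH$ gives
$$\log\phi_\alpha(r)-\log\phi_\alpha\big(\log\tfrac2x\big)=\frac{na_\alpha}{8(1-\alpha)}(q_1-1)x^2+o(x^2).$$
As $(\log\phi_\alpha)'\to-a_\alpha$ at infinity, it follows that
\begin{equation}\label{eq.r}
r+\log\frac x2=\frac{n}{8(1-\alpha)}(1-q_1)x^2+o(x^2).
\end{equation}
The left side is nondecreasing in $x$, because $|x\pa_xr|\leq1$. So $q_1\leq1$, which settles the case $\beta=1$.

Now let $\beta<1$. By \eqref{eq.r} we have $z=x^{-1}(1+O(x^2))$, and hence
$$u_\beta-\Phi_\beta(z)=x^{n-a_\beta}\big(\kappa_\beta(1-q_\beta)+o(1)\big).$$
By \eqref{eq.key} and $\ell_\alpha>\ell_\beta$, this function is a supersolution of $\Delta+\lambda_\beta$. Lemma \ref{lem.comp} gives $q_\beta\leq1$.

If $q_\beta\equiv1$, then part (a) shows that $X$ is isometric to $\HH$.
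\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

We first express the energy in (S2) through level sets. This will provide the minimizers that we need, and it is also the basis of Sections \ref{sec.iso} and \ref{sec.cor}.

Fix $\gamma\in(0,1)$ with $\Theta_\gamma>0$. Call a locally Lipschitz function $v$ on $X$ \emph{admissible} if $x^{-a}v$ lies between two positive constants and converges pointwise, as $x\to0$ in the collar \eqref{eq.normal}, to a function $f$ on $M$. Define
$$\mathcal E(v)=\int_Xu^2\,|\nabla(v/u)|^2+2\gamma\kappa\int_Mq_\gamma f^2\ \in(-\infty,\infty].$$
If $\mathcal E(v)$ is finite, then $v/u\in W$ and its trace is $f$. So (S2) gives
\begin{equation}\label{eq.trace}
(\Theta_\gamma\omega_n)^{\frac{2\gamma}{n}}\Big(\int_Mf^{n/a}\Big)^{1-\frac{2\gamma}{n}}\leq\frac{\mathcal E(v)}{2\gamma\kappa}.
\end{equation}

\begin{lemma}\label{lem.level}
If $v$ is admissible, then
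$$\int_Mf^{n/a}=\lim_{t\downarrow0}\,n\,t^{n/a}\,|\{v>t\}|,\qquad
\mathcal E(v)=\lim_{t\downarrow0}\int_{\{v>t\}}\big(|\nabla v|^2-\lambda v^2+na\,t^2\big).$$
\end{lemma}

\begin{proof}
Let $\psi\in C(\overline X)$ and $0\leq j<n$. The substitution $x=t^{1/a}\xi$ and dominated convergence give
\begin{equation}\label{eq.limit}
\lim_{t\downarrow0}\,t^{\frac{n-j}{a}}\int_{\{v>t\}}\psi\,x^j=\frac{1}{n-j}\int_M\psi\,f^{\frac{n-j}{a}} .
\end{equation}
The case $j=0$, $\psi=1$ is the first claim. For the second, write
$$u^2|\nabla(v/u)|^2=|\nabla v|^2+\langle\nabla(v^2-t^2),\nabla w\rangle+v^2s .$$
The function $(v^2-t^2)_+$ is Lipschitz with compact support. Integrating by parts and using $\Delta w=s+\lambda$,
$$\int_{\{v>t\}}u^2|\nabla(v/u)|^2=\int_{\{v>t\}}\big(|\nabla v|^2-\lambda v^2+t^2(s+\lambda)\big).$$
By \eqref{eq.w}, $s+\lambda=na-\psi x^{2\gamma}$ with $\psi|_M=4a\gamma\kappa q_\gamma$. Now apply \eqref{eq.limit} with $j=2\gamma$, for which $n-j=2a$.
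\end{proof}

When $\Omega$ is a point, the next lemma is the volume bound of Wang-Zhou \cite{WZ}.

\begin{lemma}\label{lem.dist}
Let $\Omega\subset X$ be compact and nonempty, let $r_0\geq0$, and put $r=r_0+\mathrm{dist}(\cdot,\Omega)$. Suppose that there is a bounded nonincreasing function $A$ on $(r_0,\infty)$ with
$$|\{r_0<r<R\}|=\int_{r_0}^RA(t)\sinh^nt\,\ud t\qquad\text{for all }R>r_0 .$$
Then $A_\infty=\lim_{t\to\infty}A(t)$ is positive, and
$$(\Theta_\gamma\omega_n)^{\frac{2\gamma}{n}}A_\infty^{1-\frac{2\gamma}{n}}\leq A_\infty+\frac{a}{2\gamma\kappa}\,A(r_0+)\sinh^nr_0 .$$
\end{lemma}

\begin{proof}
By \eqref{eq.normal} the function $r+\log x$ is bounded. It is monotone in $x$ on the collar, since $r$ is $1$-Lipschitz. Hence $v=\phi(r)$ is admissible. The first formula of Lemma \ref{lem.level}, with $t=\phi(R)$, gives $A_\infty=\int_Mf^{n/a}>0$.

To estimate $\mathcal E(v)$, put
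$$K_R(t)=\int_0^t\big(\phi'^2-\lambda\phi^2+na\,\phi(R)^2\big)\sinh^n
=\phi(t)\phi'(t)\sinh^nt+na\,\phi(R)^2\int_0^t\sinh^n .$$
Lemma \ref{lem.level}, applied to $\phi$ on $\HH$, shows that $K_R(R)\to2\gamma\kappa$. For $t\leq R$ we have $K_R(t)\leq K_t(t)$, so $K_R(t)$ is bounded above uniformly. For fixed $t$,
$$\lim_{R\to\infty}K_R(t)=\phi(t)\phi'(t)\sinh^nt\leq0 .$$

We may take $A$ right continuous. Almost everywhere, $|\nabla r|=1$ outside $\Omega$ and $\nabla r=0$ on $\Omega$. Integrating by parts in one variable,
\begin{multline*}
\int_{\{r<R\}}\big(|\nabla v|^2-\lambda v^2+na\,\phi(R)^2\big)
=|\Omega|\big(na\,\phi(R)^2-\lambda\phi(r_0)^2\big)\\
+A(R)K_R(R)-A(r_0+)K_R(r_0)+\int_{(r_0,R]}K_R\,\ud(-A).
\end{multline*}
The measure $\ud(-A)$ is finite and nonnegative. By Fatou's lemma the last term has nonpositive upper limit as $R\to\infty$. Using $|\phi\phi'|\leq a$, we get
$$\mathcal E(v)\leq2\gamma\kappa\,A_\infty+a\,A(r_0+)\sinh^nr_0 .$$
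The lemma follows from \eqref{eq.trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For $\HH$ all the $\Theta_\gamma$ equal $1$, by the sharp Sobolev inequality on the sphere \cite{Be}. If $\Theta_\beta=0$ there is nothing to prove. So assume that $\Theta_\beta>0$ and that $X$ is not isometric to $\HH$. We must show that $\Theta_\alpha>\Theta_\beta$.

Let $\gamma\in(0,1)$ be any number with $\Theta_\gamma>0$. Apply Lemma \ref{lem.dist} with $\Omega$ a point and $r_0=0$. By the Bishop-Gromov theorem and its equality case, $A$ is nonincreasing and $A_\infty<\omega_n$. Hence $\Theta_\gamma\leq A_\infty/\omega_n<1$, and (S3) applies to $\gamma$.

There is a representative of $[\hat g]$ with $q_\beta\geq1$. For $\beta<1$ it is given by (S3). For $\beta=1$ we rescale a metric of positive scalar curvature. By Theorem \ref{thm.point}(a), \eqref{eq.spec} holds for all $\gamma>0$ and this representative has $q_\alpha\geq1$. So $\Theta_\alpha>0$ by (S2).

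Now (S3) provides $\hat h\in[\hat g]$ with $q_\alpha^{\hat h}\equiv1$ and $\Vol(M,\hat h)=\Theta_\alpha\omega_n$. By Theorem \ref{thm.point}(b), $q^{\hat h}_\beta\leq1$ and $q^{\hat h}_\beta\not\equiv1$. Therefore
$$(\Theta_\beta\omega_n)^{\frac{2\beta}{n}}\leq\Vol(M,\hat h)^{\frac{2\beta}{n}-1}\int_Mq^{\hat h}_\beta\,\ud S_{\hat h}<\Vol(M,\hat h)^{\frac{2\beta}{n}}=(\Theta_\alpha\omega_n)^{\frac{2\beta}{n}} .\qedhere$$
\end{proof}

The proof also recovers the known fact \cite{DJ,LQS} that
\begin{equation}\label{eq.rigid}
\Theta_1<1\quad\text{unless $X$ is isometric to }\HH .
\end{equation}

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

Let $n=2k+1$, and let $\mathbb Z_p$ act on $S^n\subset\mathbb C^{k+1}$ by scalar multiplication. Write the round metric of $M=S^n/\mathbb Z_p$ as $\hat g=\eta^2+g_{FS}$. Here $g_{FS}$ is the Fubini-Study metric of $\mathbb{CP}^k$, and $\eta$ is the unit one-form along the Hopf fibers, which have length $2\pi/p$.

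Since $2p>n+1$, there is $z_0>1$ with $nz_0+z_0^{-1}=2p$. Put $m=(z_0^2-1)^{k+1}/z_0$, and on $(z_0,\infty)\times M$ consider
$$g_+=\frac{\ud z^2}{F}+F\eta^2+(z^2-1)g_{FS},\qquad F(z)=z^2-1-\frac{mz}{(z^2-1)^k}.$$
Metrics of this form satisfy $\mathrm{Ric}=-ng_+$ for every $m$ \cite{PP}. We have $F>0$ on $(z_0,\infty)$, $F(z_0)=0$ and $F'(z_0)=nz_0+z_0^{-1}=2p$. So the fibers close up at $z_0$ with angle $\frac12F'(z_0)\cdot\frac{2\pi}{p}=2\pi$. Thus $g_+$ is a smooth metric on a disc bundle $X$ over $\mathbb{CP}^k$. The defining function $1/z$ shows that it is Poincar\'e-Einstein with conformal infinity $(M,[\hat g])$. By \cite{Le}, \eqref{eq.spec} holds for all $\gamma>0$.

The operators $P_2$ and $P_4$ are local. Lifting functions to $S^n$ and applying the sharp Sobolev inequality there \cite{Be} gives $\Theta_j\geq1/p$ for $j=1,2$. Constant functions give equality, so $\Theta_1=\Theta_2=1/p$.

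The strict inequality for $1<\gamma<2$ can now be read off from Theorem \ref{thm.Zhou}(b). We also give a direct proof. For a function of $z$,
$$\Delta f=(z^2-1)^{-k}\Big(\big((z^2-1)^{k+1}-mz\big)f'\Big)' .$$
Since $n\geq5$ we have $\lambda_\gamma>2$. So \eqref{eq.ode} and Lemma \ref{lem.model}(b) give
$$(\Delta+\lambda)\Phi(z)=-\frac{m\,(z\Phi')'}{(z^2-1)^k}=-\frac{m\,|\Phi'|\,(z\ell_\gamma-1)}{(z^2-1)^k}<0 .$$
The right side is $O(x^{n+a})$. Hence the expansions of $\Phi(z)$ and $u_\gamma$ agree below order $x^{n-a}$, where they are formally determined.

From $F=(z^2-1)(1+O(z^{-n}))$ we get $\operatorname{arccosh}z=\log\frac2x+O(x^n)$. So the coefficient of $x^{n-a}$ in $\Phi(z)$ has its hyperbolic value $\sigma_\gamma/d_\gamma$. Thus
$$\Phi(z)-u_\gamma=x^{n-a}\Big(\frac{\sigma_\gamma}{d_\gamma}(1-q_\gamma)+o(1)\Big).$$
For $1<\gamma<2$ we have $d_\gamma>0$. Lemma \ref{lem.comp} gives $q_\gamma\leq1$ and $q_\gamma\not\equiv1$. Using $\hat g$ in \eqref{def.theta}, we conclude that $\Theta_\gamma<\Vol(M,\hat g)/\omega_n=1/p$. \qed

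\section{Proof of Theorem \ref{thm.iso}}\label{sec.iso}

Write $\Theta=\Theta_1$ and $I=I_\Theta$. Fix $\zeta\in C_c^\infty(X)$ with $0\leq\zeta\leq1$. For a bounded set $\Omega$ of finite perimeter $|\pa\Omega|$, define
$$\mathcal F(\Omega)=|\pa\Omega|-I\Big(\int_\Omega\zeta\Big).$$
Since $\zeta$ is arbitrary, \eqref{eq.iso} follows once we show that $\mathcal F\geq0$. We argue in five steps.

\smallskip
\noindent(a) \emph{$\mathcal F$ has a minimizer.} Near $M$ the unit vector field $-\nabla\log x$ has divergence $n+O(x^2)$. Choose $\epsilon$ so small that this divergence is positive and $\zeta=0$ on $\{x\leq2\epsilon\}$. By the divergence theorem, intersecting $\Omega$ with $\{x\geq\epsilon\}$ does not increase its perimeter. It also leaves $\int_\Omega\zeta$ unchanged. So a minimizing sequence can be taken in a fixed compact set. Compactness in $BV$ then gives a minimizer $\Omega$ among all bounded sets.

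If $\int_\Omega\zeta=0$, then $\mathcal F(\Omega)\geq0$. Otherwise define $r_0>0$ by
$$\int_\Omega\zeta=\Theta\,\omega_n\int_0^{r_0}\sinh^nt\,\ud t .$$
We must show that $|\pa\Omega|\geq\Theta\omega_n\sinh^nr_0$.

\smallskip
\noindent(b) \emph{Lemma \ref{lem.dist} applies to $\Omega$.} The function $I$ is smooth near $\int_\Omega\zeta$, and its derivative at that value is $n\coth r_0$. Hence, in small balls, $\Omega$ minimizes perimeter up to an error bounded by a constant times the volume of the symmetric difference.

We use the regularity theory for such sets; see \cite[Part III]{Ma} and \cite{Mo}. After a change on a null set, $\Omega$ is compact, and its boundary is a smooth hypersurface $\Sigma$ away from a closed set of dimension at most $n-7$. A boundary point touched by a ball from either side lies in $\Sigma$, because its tangent cone is minimizing and is contained in a half-space. The first variation formula gives, for the outward normal $\mathbf n$,
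$$H=\zeta\,n\coth r_0\leq n\coth r_0\qquad\text{on }\Sigma .$$

For $y\in\Sigma$ let $c(y)$ be the supremum of those $t$ with $\mathrm{dist}(\exp_y(t\mathbf n),\Omega)=t$. Let $J(y,t)$ be the Jacobian of the normal exponential map. Every point outside $\Omega$ has its nearest points of $\Omega$ in $\Sigma$. So the function $A$ of Lemma \ref{lem.dist} is
$$A(r_0+t)=\int_{\{y\in\Sigma:\ c(y)>t\}}\frac{J(y,t)}{\sinh^n(r_0+t)}\,\ud y .$$
By the Heintze-Karcher comparison \cite{HK}, $\pa_t\log J\leq n\coth(r_0+t)$ for $t<c(y)$. Thus $A$ is nonincreasing, and
$$A_\infty\leq A(r_0+)\leq\frac{|\pa\Omega|}{\sinh^nr_0}.$$

\smallskip
\noindent(c) \emph{The inequality holds.} By Theorem \ref{thm.main}, $\Theta_\gamma\geq\Theta$ for every $\gamma\in(0,1)$. Hence Lemma \ref{lem.dist} gives
$$(\Theta\omega_n)^{\frac{2\gamma}{n}}A_\infty^{1-\frac{2\gamma}{n}}\leq A_\infty+\frac{a_\gamma}{2\gamma\kappa_\gamma}\,|\pa\Omega| .$$
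Neither $\Omega$ nor $A_\infty$ depends on $\gamma$, while $\kappa_\gamma\to\infty$ as $\gamma\uparrow1$. In the limit we get $A_\infty\geq\Theta\omega_n$. With (b), this gives $|\pa\Omega|\geq\Theta\omega_n\sinh^nr_0$ and proves \eqref{eq.iso}.

\smallskip
\noindent(d) \emph{The constant is optimal.} As $V\to\infty$,
$$I_\theta(V)-nV=\frac{n}{2(n-2)}(\theta\omega_n)^{\frac2n}(nV)^{\frac{n-2}{n}}(1+o(1)).$$
Take any representative $\hat g$ and let $\Omega_\epsilon=\{x>\epsilon\}$. By \eqref{eq.normal},
$$n|\Omega_\epsilon|=\epsilon^{-n}\big(\Vol(M,\hat g)+o(1)\big),\qquad
|\pa\Omega_\epsilon|-n|\Omega_\epsilon|=\frac{n\,\epsilon^{2-n}}{2(n-2)}\Big(\int_Mq_1+o(1)\Big).$$
If \eqref{eq.iso} holds with $\theta$ in place of $\Theta$, it follows that
$$(\theta\omega_n)^{\frac2n}\leq\Vol(M,\hat g)^{\frac2n-1}\int_Mq_1 .$$
Taking the infimum over $\hat g$ gives $\theta\leq\Theta$.

\smallskip
\noindent(e) \emph{Equality implies rigidity.} Suppose that a nonempty $\Omega$ gives equality in \eqref{eq.iso}. Choose $\zeta=1$ near $\overline\Omega$. Then $\Omega$ minimizes $\mathcal F$, so $H=n\coth r_0$ and $|\pa\Omega|=\Theta\omega_n\sinh^nr_0$.

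Let $d$ be the distance to $\pa\Omega$ inside $\Omega$. The Heintze-Karcher comparison along inward normals gives $d\leq r_0$ and
$$|\{t_1\leq d\leq t_2\}|\leq\Theta\,\omega_n\int_{r_0-t_2}^{r_0-t_1}\sinh^nt\,\ud t\qquad(0\leq t_1\leq t_2\leq r_0).$$
Since $|\Omega|=\Theta\omega_n\int_0^{r_0}\sinh^n$, there is a point $o$ with $d(o)=r_0$. The ball $B_\delta(o)$ lies in $\{d\geq r_0-\delta\}$, so its volume is at most $\Theta\omega_n\int_0^\delta\sinh^n$. Letting $\delta\to0$ gives $\Theta\geq1$. By \eqref{eq.rigid}, $X$ is isometric to $\HH$. \qed

\section{Proof of Corollary \ref{cor}}\label{sec.cor}

We use symmetrization, a classical way to bound Yamabe constants from below; see for instance \cite{PR}. Lemma \ref{lem.level} lets us apply it to the boundary terms as well.

Take $\gamma=\frac12$, so that $a=\kappa=\frac{n-1}{2}$, and write $\Theta=\Theta_1$. The metric $u^{4/(n-1)}g_+$ is scalar flat. By \eqref{eq.u} its boundary has mean curvature $nq_{1/2}$. Any $\bar h\in[\bar g]$ can be written as $\bar h=v^{4/(n-1)}g_+$ with $v$ admissible. The conformal transformation laws give
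\begin{equation}\label{eq.escobar}
\begin{gathered}
\int_XR_{\bar h}\,\ud V_{\bar h}+2\int_MH_{\bar h}\,\ud S_{\bar h}=\frac{4n}{n-1}\,\mathcal E(v),\\
\Vol(X,\bar h)=\int_Xv^{\frac{2(n+1)}{n-1}},\qquad\Vol(M,\bar h)=\int_Mf^{n/a}.
\end{gathered}
\end{equation}
Together with (S2), this gives the identity $Q(\overline X)=\frac{4n}{n-1}Y_1(M)$ quoted in the introduction.

Let $v^*$ be the radial nonincreasing function on $\HH$ with
$$\Theta\,|\{v^*>t\}|=|\{v>t\}|=:V(t)\qquad\text{for all }t>0 .$$
By \eqref{eq.iso} and the coarea formula, the usual P\'olya-Szeg\H{o} argument applies to $(v-t)_+$. It shows that $v^*$ is locally Lipschitz and that
\begin{equation}\label{eq.PS}
\int_{\{v>t\}}|\nabla v|^2-\Theta\int_{\{v^*>t\}}|\nabla v^*|^2\geq\int_t^{\max v}\frac{|\pa\{v>\tau\}|^2-I_\Theta(V(\tau))^2}{|V'(\tau)|}\,\ud\tau\geq0 .
\end{equation}
By the first formula of Lemma \ref{lem.level}, $v^*$ is admissible on $\HH$, with a constant boundary value $f^*$. Moreover,
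$$\int_Mf^{n/a}=\Theta\int_{S^n}(f^*)^{n/a},\qquad\int_Xv^{\frac{2(n+1)}{n-1}}=\Theta\int_{\HH}(v^*)^{\frac{2(n+1)}{n-1}} .$$
The second formula of Lemma \ref{lem.level} and \eqref{eq.PS} give
$$\mathcal E(v)\geq\Theta\,\mathcal E(v^*).$$

On $\HH$ the metric $\phi^{4/(n-1)}g_+$ is that of the flat unit ball. So $v^*/\phi\in W^{1,2}(B)$ is a test function for $Y_{\mu',\nu'}(\overline B)$. By \eqref{eq.escobar} and the last two displays, the quotient \eqref{def.mixed} of $\bar h$ is at least the quotient of this test function with parameters $(\mu',\nu')$. This proves the inequality. It is clearly an equality for $\HH$.

Finally, suppose that equality holds and that $X$ is not isometric to $\HH$. Then $\Theta<1$ by \eqref{eq.rigid}, so
$$0<Y_{\mu,\nu}(\overline X)=Y_{\mu',\nu'}(\overline B)\leq\Theta^{1/n}\,Y_{\mu,\nu}(\overline B)<Y_{\mu,\nu}(\overline B).$$
Under this strict inequality the infimum \eqref{def.mixed} is attained by some $\bar h$; see \cite{Es1,Es2} if $\mu\nu=0$ and \cite{ChS} if $\mu\nu>0$. By Theorem \ref{thm.iso}, the integrand in \eqref{eq.PS} is positive for almost every $\tau$. Hence $\mathcal E(v)>\Theta\,\mathcal E(v^*)$ for this minimizer. This gives $Y_{\mu,\nu}(\overline X)>Y_{\mu',\nu'}(\overline B)$, a contradiction. \qed

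\end{document}
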